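\documentclass[12pt]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{introdefinition}{Definition}

\newcommand\cO{\mathcal O}
\newcommand\cI{\mathcal I}
\newcommand\cN{\mathcal N}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\End{End}
\DeclareMathOperator\mult{mult}

\begin{document}

\title{A short proof of broken linearity for Seshadri functions\\ on abelian surfaces with real multiplication}
\author{Claude}
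\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand\thefootnote{}%
\footnotetext{\emph{Keywords:} abelian surface, Seshadri function, real multiplication, theta function.}%
\footnotetext{\emph{Mathematics Subject Classification (2020):} 14C20, 14K12, 14K25.}}

\begin{abstract}
Bauer and Schmidt proved that the Seshadri function of a principally polarized abelian surface with endomorphism ring $\Z[\sqrt e]$ is broken linear: its linear pieces are dense, but no two of them touch. We derive this theorem, together with their extension to other real quadratic orders, from one count of theta functions and one $2\times2$ determinant. In a separate last section we show that their condition on the order is also necessary, which confirms their conjecture on line bundles with two submaximal curves.
\end{abstract}

\section*{Introduction}

This note gives a short proof of a theorem of Bauer and Schmidt \cite{BS} on Seshadri constants of abelian surfaces. The \emph{Seshadri constant} of a nef real class $L$ on an abelian surface $X$ is
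\[
\eps(L)=\inf_C\frac{L\cdot C}{\mult_0C}\,,
\]
where $C$ runs over the irreducible curves through the origin. Kleiman's theorem gives the general upper bound $\eps(L)\le\sqrt{L^2}$ (see \cite[Sect.~5.1]{PAG}). An irreducible curve is called \emph{submaximal} for $L$ if its quotient is strictly less than $\sqrt{L^2}$.

Bauer \cite{B} determined these constants in Picard number one. The paper \cite{BS} deals with principally polarized surfaces with \emph{real multiplication}, meaning that $\End(X)$ is an order in a real quadratic field. Here the Picard number is two, so a cross-section of the nef cone is an interval. The restriction of $\eps$ to this interval is the \emph{Seshadri function} of $X$. To express its resemblance to the Cantor function, Bauer and Schmidt introduced the following notion.

\begin{introdefinition}
A continuous function $f$ on an interval $I$ is \emph{broken linear} if some non-empty, nowhere dense set $M\subset I$ has these two properties:
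\begin{itemize}
\item[(i)] Each point of $I\setminus M$ lies in an open interval that avoids $M$ and on which $f$ is linear.
\item[(ii)] The maximal open intervals on which $f$ is linear avoid $M$, and no two of them share an endpoint.
\end{itemize}
\end{introdefinition}

Their main theorem, in its general form \cite[Thm.~3.7]{BS}, reads as follows.

\begin{introtheorem}[Bauer--Schmidt]\label{thm:main}
Let $e>0$ be a non-square integer, and let $X$ be a principally polarized abelian surface such that either
\begin{itemize}
\item $\End(X)\simeq\Z[\sqrt e]$, or
\item $\End(X)\simeq\Z[\frac12+\frac12\sqrt e]$, where $e\equiv1\pmod 4$ and some prime factor of $e$ is congruent to $5$ or $7$ modulo $8$.
\end{itemize}
Then $X$ has a broken linear Seshadri function.
\end{introtheorem}

The original proof passes to the Kummer surface and examines the multiplicities of a submaximal curve at all sixteen halfperiods, building on \cite{B,BGS}. It then matches the curve with the minimal solution of a Pell equation \cite[Prop.~1.3]{BS}. That two curves cannot be submaximal for the same bundle is shown by Zariski decomposition, a case analysis and a congruence argument \cite[Prop.~1.4, Thm.~2.2]{BS}. That two linear pieces cannot touch is shown separately, by calculating their endpoints \cite[Lemma~3.4, Prop.~3.5]{BS}. We know of no other proof; Schmidt's subsequent work on arbitrary abelian surfaces \cite{S} takes \cite[Prop.~1.3]{BS} as an input.

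Two observations replace these steps. First, the count of theta functions by which Bauer and Szemberg \cite{BSz} construct submaximal divisors can be read backwards. For an irreducible curve the conditions being counted are independent, and this determines its multiplicity. Only the origin is involved, and the Kummer surface is not needed. Second, the Gram determinant of two submaximal curves shows that they meet too often for their linear pieces to overlap or even to touch. So we need no Zariski decomposition, no minimal Pell solutions and no formulas for endpoints. We do keep the density argument of \cite{BS}, and the role of the residue $-2$ was also discovered there. The proof quotes only textbook facts.

The same point of view shows that the hypothesis of Theorem~\ref{thm:main} cannot be weakened. The equivalence of (b) and (c) below is \cite[Conj.~5.3]{BS}, which was checked there by computer for $e\le25000$ and proved for $e=1+8n^2$. As far as we know, the general case is new.

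\begin{introtheorem}\label{thm:converse}
For a principally polarized abelian surface $X$ with real multiplication, the following are equivalent:
\begin{itemize}
\item[\rm(a)] The Seshadri function of $X$ is broken linear.
\item[\rm(b)] No ample line bundle on $X$ has two submaximal curves.
\item[\rm(c)] $\End(X)$ is one of the rings in Theorem~\ref{thm:main}.
\end{itemize}
\end{introtheorem}

The proof of Theorem~\ref{thm:main} occupies Sects.~\ref{sec:pell} and~\ref{sec:intervals} and uses nothing that comes after them. In Sect.~\ref{sec:formula} we recover the other results announced in the introduction of \cite{BS}, and Sect.~\ref{sec:two} contains the proof of Theorem~\ref{thm:converse}.

All varieties are defined over $\mathbb C$.

\section{Pell pairs and submaximal curves on abelian surfaces}\label{sec:pell}

Let $A$ be a simple abelian surface. Every curve on $A$ is then ample, and the intersection form on $\NS(A)$ is even. We will often use the Hodge inequality $L\cdot D\ge\sqrt{L^2}\sqrt{D^2}$ for nef real classes.

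\begin{definition}
A \emph{Pell pair} $(D,l)$ consists of an ample class $D\in\NS(A)$ and an integer $l>0$ such that $l^2-D^2=1$.
\end{definition}

We will show that every Pell pair yields a singular divisor, and that every submaximal curve yields a Pell pair.

\paragraph{Even and odd theta functions.}
Let $N$ be an ample symmetric line bundle of type $(d_1,d_2)$. The involution $\iota:x\mapsto-x$ lifts to an involution of $N$ that is the identity on the fibre over $0$. It splits $H^0(N)$ into eigenspaces $H^0(N)^\pm$, whose dimensions satisfy
\begin{equation}\label{eq:theta}
\begin{aligned}
h^0(N)^\pm&\le\tfrac14N^2+2&&\text{always,}\\
h^0(N)^\pm&\le\tfrac14N^2+1&&\text{if $N$ is not divisible by $2$ in $\NS(A)$,}\\
h^0(N)^+&=\tfrac14N^2+2&&\text{if $N$ is the square of a symmetric bundle.}
\end{aligned}
\end{equation}
This is classical, see \cite[4.6.4--4.6.6]{BL}. (The $\frac12N^2$ canonical theta functions form a basis indexed by $\Z/d_1\times\Z/d_2$, which $\iota$ permutes up to scalars by a map $w\mapsto w_0-w$. This map has at most four fixed points, and at most two unless both $d_i$ are even. In the last case of \eqref{eq:theta} one has $w_0=0$ and all scalars are $1$.)

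In an $\iota$-invariant local frame and linear coordinates at $0$, the sections in $H^0(N)^+$ and $H^0(N)^-$ are even and odd power series, respectively. Given $m\ge1$, let $V_m(N)$ be the eigenspace of sign $(-1)^m$, and let $P_m$ be the span of the monomials of degrees $m-2,m-4,\dots$ in two variables. Truncating power series gives a linear map
\[
\tau:V_m(N)\longrightarrow P_m\,,\qquad
\dim P_m=(m-1)+(m-3)+\dots=\lfloor m^2/4\rfloor\,.
\]
Its kernel consists of the sections in $V_m(N)$ that vanish to order at least $m$ at the origin.

The first application of $\tau$ is the argument of \cite{BSz}.

\begin{proposition}\label{prop:existence}
If $(D,l)$ is a Pell pair, then $\eps(L)\le L\cdot D/l$ for every nef real class~$L$.
\end{proposition}

\begin{proof}
Let $N$ be the square of a symmetric bundle in the class $D$, and put $m=2l$. By \eqref{eq:theta}, the source of $\tau$ has dimension $D^2+2=l^2+1$, while its target has dimension $l^2$. Hence there is an effective divisor of class $2D$ with multiplicity at least $2l$ at $0$. Summing over its components gives $2L\cdot D\ge2l\,\eps(L)$.
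\end{proof}

To reverse the count we need $\tau$ to be surjective. This comes from the classical argument for the regularity of adjoint systems (cf.\ \cite{R}). Denote by $\cI$ the ideal sheaf of the origin.

\begin{lemma}\label{lem:jets}
For every irreducible curve $C\subset A$ with $m=\mult_0C\ge1$, the restriction map $H^0(\cO_A(C))\to\cO_A(C)\otimes\cO_A/\cI^{m-1}$ is surjective.
\end{lemma}

\begin{proof}
Let $f:Y\to A$ be the blow-up of the origin, $E$ the exceptional curve, and $C'$ the proper transform of $C$. As $K_Y+C'=f^*C-(m-1)E$, we get from \cite[Lemma~4.3.16]{PAG} and Serre duality
\[
H^1(A,\cO_A(C)\otimes\cI^{m-1})=H^1(Y,\cO_Y(K_Y+C'))=H^1(Y,\cO_Y(-C'))^*\,.
\]
It suffices to show that this space is zero. Since $C'$ is integral, $H^1(\cO_Y(-C'))$ is the kernel of the map
\[
H^1(\cO_A)=H^1(\cO_Y)\longrightarrow H^1(\cO_{C'})\,.
\]
The Jacobian $J$ of the normalization $\widetilde C$ of $C'$ maps onto $A$, because $A$ is simple. So the pullback $H^1(\cO_A)\to H^1(\cO_J)=H^1(\cO_{\widetilde C})$ is injective. It factors through $H^1(\cO_{C'})$, and hence the kernel vanishes.
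\end{proof}

The conclusion of the next proposition was obtained in \cite[proof of Thm.~2]{BGS} and \cite[Prop.~1.3]{BS} by way of the Kummer surface. Like those proofs, ours begins by noting that the curve is symmetric.

\begin{proposition}\label{prop:curves}
Let $C\subset A$ be submaximal for some ample real class, and let $m=\mult_0C$. Then $(C,m)$ is a Pell pair or twice a Pell pair.
\end{proposition}

\begin{proof}
The Hodge inequality gives $C^2<m^2$. The curve $\iota(C)$ has the same class and the same multiplicity at $0$ as $C$, so $C\cdot\iota(C)<m^2$ forces $\iota(C)=C$. Thus $N=\cO_A(C)$ is symmetric, and the section defining $C$ is even or odd. As it vanishes to order exactly $m$, it lies in $V_m(N)$ and in the kernel of $\tau$. Passing to eigenspaces in Lemma~\ref{lem:jets} shows that $\tau$ is surjective. Therefore
\[
\dim V_m(N)\ge\lfloor m^2/4\rfloor+1\ge\tfrac14(m^2-1)+1\,.
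\]
Now compare with \eqref{eq:theta}. If $C$ is not divisible by $2$ in $\NS(A)$, we obtain $0<m^2-C^2\le1$, so $(C,m)$ is a Pell pair. If $C\equiv2D$, we obtain $0<m^2-4D^2\le5$. Since $D^2$ is even, $m^2-4D^2$ is a square modulo $8$, so it equals $1$ or $4$. Accordingly, $(C,m)$ or $(D,m/2)$ is a Pell pair.
\end{proof}

\section{Submaximality intervals on abelian surfaces with real multiplication}\label{sec:intervals}

For the rest of the paper, $(X,L_0)$ is a principally polarized abelian surface with real multiplication. It is simple, as $\End(X)$ has no zero divisors. Write $\End(X)=\Z[\omega]$ with $\omega=\sqrt e$ or $\omega=\frac12+\frac12\sqrt e$. The discriminant $\Delta$ of this ring is $4e$ or $e$, respectively, and is not a square. For the rings in Theorem~\ref{thm:main},
\begin{equation}\label{eq:star}
-2\text{ is not a square modulo }\Delta,\tag{$*$}
\end{equation}
because $-2$ is not a square modulo $4$, nor modulo a prime $p\equiv5,7\pmod8$.

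The polarization identifies $\NS(X)$ with $\End(X)$ in such a way that $L_0$ corresponds to $1$ and the self-intersection is twice the norm \cite[Props.~5.2.1 and 5.2.3]{BL}. So $\NS(X)$ has determinant $-\Delta$, and any two classes $D_1,D_2\in\NS(X)$ satisfy
\begin{equation}\label{eq:gram}
(D_1\cdot D_2)^2-D_1^2D_2^2=\Delta k^2\qquad\text{for some }k\in\Z\,.
\end{equation}

As in \cite{BS}, let $L_\infty$ be the class corresponding to $\omega$, and put $L_t=L_0+tL_\infty$. The ample cone is the component of $\{L^2>0\}$ containing $L_0$ \cite[Cor.~4.3.3]{BL}. Since $L_\infty^2<0$, the compact interval $\cN=\{t\in\R\mid L_t^2\ge0\}$ parametrizes a cross-section of the nef cone. On $\cN$ we consider the functions
\[
\eps(t)=\eps(L_t)\,,\qquad F(t)=\sqrt{L_t^2}\,,\qquad\ell_C(t)=\frac{L_t\cdot C}{\mult_0C}\,,
\]
where $C$ is an irreducible curve through $0$. The function $F$ is strictly concave and vanishes at both ends of $\cN$. The function $\eps=\inf_C\ell_C$ is concave and satisfies $0\le\eps\le F$, so it is continuous on $\cN$. As $C$ is ample, $\ell_C$ is positive on $\cN$. Hence the \emph{submaximality interval}
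\[
I_C=\{t\in\cN\mid\ell_C(t)<F(t)\}
\]
is an open interval, possibly empty, whose closure lies in the interior of $\cN$.

The following statement excludes overlapping and touching at the same time.

\begin{proposition}\label{prop:disjoint}
Assume \eqref{eq:star}. If $C_1\ne C_2$, then $I_{C_1}$ and $I_{C_2}$ have disjoint closures.
\end{proposition}

\begin{proof}
We may suppose that both intervals are non-empty. By Prop.~\ref{prop:curves}, $(C_i,\mult_0C_i)$ is a positive multiple of a Pell pair $(D_i,l_i)$. Since $C_1\cdot C_2\ge\mult_0C_1\cdot\mult_0C_2$, the integer $s=D_1\cdot D_2-l_1l_2$ is non-negative. Equation \eqref{eq:gram} reads
\[
\Delta k^2=(l_1l_2+s)^2-(l_1^2-1)(l_2^2-1)=l_1^2+2s\,l_1l_2+l_2^2+s^2-1\,.
\]
If $s=1$, then $\Delta k^2=(l_1+l_2)^2$, which is impossible as $\Delta$ is not a square.

If $s=0$, then $l_1^2+l_2^2\equiv1\pmod\Delta$. For $\Delta=4e$ this is already absurd, since both $l_i$ are odd. In general, the class $B=l_2D_1-l_1D_2$ has $B^2=-l_1^2-l_2^2$, so \eqref{eq:gram} gives $(L_0\cdot B)^2\equiv2B^2\equiv-2\pmod\Delta$, contrary to \eqref{eq:star}.

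Hence $s\ge2$, and $(D_1+D_2)^2=(l_1+l_2)^2+2s-2>(l_1+l_2)^2$. For every interior point $t$ of $\cN$, the Hodge inequality now yields
\[
l_1\ell_{C_1}(t)+l_2\ell_{C_2}(t)=L_t\cdot(D_1+D_2)>(l_1+l_2)F(t)\,.
\]
So $\ell_{C_1}(t)\le F(t)$ and $\ell_{C_2}(t)\le F(t)$ cannot both hold.
\end{proof}

For density we argue as in \cite[proof of Thm.~3.7]{BS}.

\begin{lemma}\label{lem:dense}
The union of the intervals $I_C$ is dense in $\cN$.
\end{lemma}

\begin{proof}
The interior points $t=2p/q$, with $p\in\Z$ and $q>0$ odd, are dense in $\cN$. For such $t$, the class $L=qL_0+2pL_\infty$ has $L^2\equiv2\pmod4$. So $L^2$ is not a square, and Pell's equation $l^2-k^2L^2=1$ has a solution in positive integers. Applying Prop.~\ref{prop:existence} to the pair $(kL,l)$ gives $\eps(L)\le kL^2/l<\sqrt{L^2}$. Thus $t$ lies in some $I_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=\cN\setminus\bigcup_CI_C$. This closed set is nowhere dense by Lemma~\ref{lem:dense}. By Prop.~\ref{prop:disjoint} it contains the endpoints of every non-empty $I_C$, so it even contains interior points of $\cN$.

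If $t\in I_C$, then Prop.~\ref{prop:disjoint} gives $\ell_{C'}(t)\ge F(t)>\ell_C(t)$ for all $C'\ne C$. Hence $\eps=\ell_C$ on $I_C$, which proves (i).

Let $J$ be a maximal open interval on which $\eps$ is linear. By Lemma~\ref{lem:dense} it meets some $I_C$, and therefore $\eps=\ell_C$ on all of $J$. The strictly concave function $F-\ell_C$ is then non-negative on the open interval $J$, hence positive there. So $J\subset I_C$, and $J=I_C$ by maximality. Now (ii) follows from Prop.~\ref{prop:disjoint}.
\end{proof}

\section{Symmetries and computation of the Seshadri function}\label{sec:formula}

In this section we do not assume \eqref{eq:star}. For every ample real class $L$, Props.~\ref{prop:existence} and~\ref{prop:curves} combine to give
\begin{equation}\label{eq:formula}
\eps(L)=\min\Big\{\sqrt{L^2},\ \inf_{(D,l)}\frac{L\cdot D}l\Big\}\,,
\end{equation}
where $(D,l)$ runs over all Pell pairs. This is a version of the description by Pell bounds in \cite[Sect.~3]{BS} and \cite[Sect.~2.2]{S}.

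Two remarks control the infimum. By the Hodge inequality,
\begin{equation}\label{eq:hodge}
\frac{L\cdot D}l\ge\sqrt{L^2}\,\sqrt{1-l^{-2}}\,.
\end{equation}
Moreover, only finitely many ample classes $D\in\NS(X)$ have $L\cdot D$ below a given bound, since the positive definite form $2(L\cdot D)^2/L^2-D^2$ is bounded on them. The remaining results from the introduction of \cite{BS} now follow quickly.

\begin{corollary}[Bauer--Schmidt]
\leavevmode
\begin{itemize}
\item[\rm(a)] The Seshadri function of $X$ depends only on the ring $\End(X)$.
\item[\rm(b)] The group $G$ of isometries of $\NS(X)$ preserving the ample cone leaves $\eps$ invariant. The ample cone decomposes into subcones $\mathcal C_k$, $k\in\Z$, which $G$ permutes transitively.
\item[\rm(c)] For every ample line bundle $L$, the number $\eps(L)$ can be computed by a finite search.
\end{itemize}
\end{corollary}

\begin{proof}
Formula \eqref{eq:formula} involves only the lattice $\NS(X)$ and its ample cone. This gives (a) and the invariance in (b).

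The two real embeddings of $\End(X)$ identify the ample cone with the quadrant $x,y>0$, whose rays are parametrized by $u=\log(x/y)$. An element of $G$ sends $1$ to a totally positive unit, and the only non-trivial isometry fixing $1$ is conjugation. So $G$ is generated by conjugation and by the generator $\eta>1$ of the totally positive units. These act by $u\mapsto-u$ and $u\mapsto u+2\log\eta$. The cones $\mathcal C_k=\{k\log\eta\le u\le(k+1)\log\eta\}$ are therefore as required.

For (c) it suffices to bound $l$ in \eqref{eq:formula}, because the classes $D$ with $L\cdot D<l\sqrt{L^2}$ can then be listed. If $L^2$ is not a square, solve $l_0^2-k_0^2L^2=1$ in positive integers. The pair $(k_0L,l_0)$ gives equality in \eqref{eq:hodge}, so pairs with $l>l_0$ may be discarded. If $L^2=r^2$ for an integer $r>0$, only pairs with $L\cdot D\le lr-1$ matter. For these, \eqref{eq:hodge} gives $r^2(l^2-1)\le(lr-1)^2$, and hence $l\le r$.
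\end{proof}

\section{Line bundles with two submaximal curves}\label{sec:two}

Condition \eqref{eq:star} served only to exclude $s=0$ in the proof of Prop.~\ref{prop:disjoint}. We now show that Pell pairs with $s=0$ exist whenever \eqref{eq:star} fails, and that they produce a corner in the graph of $\eps$. Consider the lattice
\[
\Lambda=\NS(X)\oplus\Z\,,\qquad(L,a)\cdot(L',a')=L\cdot L'-aa'\,,
\]
in which Pell pairs are vectors of square $-1$. We need three standard facts about quadratic forms:
\begin{itemize}
\item[(Q1)] For odd $p$, a unimodular $\Z_p$-lattice is determined by its rank and determinant \cite[\S92]{OM}.
\item[(Q2)] Two odd unimodular $\Z_2$-lattices are isometric if they become so over $\Q_2$ \cite[93:16]{OM}.
\item[(Q3)] An indefinite lattice of rank three and odd determinant is unique in its genus if it has a unimodular orthogonal summand of rank two over $\Z_p$ for every odd $p$. This is a consequence of Eichler's theorem, see \cite[Ch.~15, Thm.~19]{CS}.
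\end{itemize}

\begin{lemma}\label{lem:lattice}
If $-2$ is a square modulo $\Delta$, then $\Lambda$ is isometric to the diagonal lattice $\langle\Delta,-1,-1\rangle$.
\end{lemma}

\begin{proof}
The hypothesis excludes $\Delta=4e$, so $\Delta$ is odd. Both lattices have signature $(1,2)$ and determinant $\Delta$. For odd $p$, splitting off $(L_0,0)$ and $(0,1)$ shows that $\Lambda\otimes\Z_p\simeq\langle-2\Delta,2,-1\rangle$. This is isometric to $\langle\Delta,-1,-1\rangle$: for $p\mid\Delta$ because $-2$ is the square of a $p$-adic unit, and for $p\nmid\Delta$ by (Q1). By Hilbert reciprocity the two Hasse invariants then agree at $p=2$ as well. So the lattices are isometric over $\Q_2$, and over $\Z_2$ by (Q2). They thus lie in the same genus, and (Q3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Condition (c) implies (a) and (b) by Theorem~\ref{thm:main} and Prop.~\ref{prop:disjoint}. Suppose that (c) fails. Then all prime factors of $\Delta$ are congruent to $1$ or $3$ modulo $8$, so $-2$ is a square modulo $\Delta$. By Lemma~\ref{lem:lattice}, $\Lambda$ has an orthogonal basis
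\[
x=(L,a),\quad v_1=(D_1,l_1),\quad v_2=(D_2,l_2)\qquad\text{with}\quad x^2=\Delta,\quad v_1^2=v_2^2=-1\,.
\]
As $L^2=\Delta+a^2>0$, we may take $L$ to be ample. Among all such bases choose one with $L\cdot L_0$ minimal. After changing the sign of the last coordinate of $\Lambda$ if necessary, we have $0\le a<\sqrt{L^2}$.

We first show $\eps(L)\ge a$, by the usual descent for reflection groups. Let $v=(D,l)$ be a Pell pair. The reflection $y\mapsto y+2(y\cdot v)v$ is an isometry of $\Lambda$. It preserves both components of the cone $\{y^2>0\}$, since it fixes vectors of positive square. So it takes our basis to one of the same kind, in which $L$ is replaced by the ample class $L+2(x\cdot v)D$. Minimality forces $x\cdot v\ge0$, that is, $L\cdot D/l\ge a$. Now \eqref{eq:formula} gives $\eps(L)\ge a$.

Next, $l_i^2=D_i^2+1$ is odd, so we may assume $l_i>0$. From $D_1\cdot D_2=l_1l_2$ we get $D_i\ne0$. The norm form does not represent zero, so $D_i^2=l_i^2-1$ is positive. Since $L\cdot D_i=al_i\ge0$, the classes $D_i$ are ample. Thus $v_1$ and $v_2$ are non-proportional Pell pairs with $L\cdot D_i/l_i=a$, and $\eps(L)=a$ by Prop.~\ref{prop:existence}. Let $\lambda\in\cN$ be the point representing $L$. The two distinct linear functions $t\mapsto L_t\cdot D_i/l_i$ bound $\eps$ from above and agree with it at $\lambda$. Hence $\eps$ is not differentiable at $\lambda$.

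Finally, as $\eps(\lambda)<F(\lambda)$, there are a number $c<1$ and a compact neighbourhood $K$ of $\lambda$ in the interior of $\cN$ such that $\eps<cF$ on $K$. Suppose that a curve $C$, with Pell pair $(D,l)$, satisfies $\ell_C(t)<cF(t)$ for some $t\in K$. Then $l$ is bounded by \eqref{eq:hodge}. So $L_t\cdot D$ is bounded, and so is $L_0\cdot D$, by compactness of $K$. On $K$, the function $\eps$ is therefore the minimum of finitely many $\ell_C$. It follows that two linear pieces of different slopes meet at $\lambda$, and that they come from two curves which are both submaximal for $L$. So (a) and (b) both fail.
\end{proof}

\end{document}
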